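\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\md}{mod}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\La}{\Lambda}
\newcommand{\fd}{\mathrm{fd}}

\begin{document}

\title{On tilting complexes over cluster-tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
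We determine which silting complexes, of any length, over the
endomorphism algebra $A$ of a cluster-tilting object in an algebraic
$2$-Calabi--Yau category $\C$ lift to cluster-tilting objects of $\C$.
As a first application, every algebra of Gorenstein dimension at most
one which is derived equivalent to $A$ comes from a cluster-tilting
object of the same category. In particular, derived equivalent
cluster-tilted algebras have mutation equivalent quivers. As a second
application, derived equivalence between cluster-tilted algebras of
Dynkin type is generated by two-term tilting complexes between such
algebras.
\end{abstract}

\maketitle

The cluster category of a hereditary algebra \cite{BMRRT06} is a
$2$-Calabi--Yau triangulated category whose cluster-tilting objects
model the clusters of an acyclic cluster algebra. The endomorphism
algebras of these objects are the \emph{cluster-tilted} algebras
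\cite{BMR07}. Allowing any $2$-Calabi--Yau category $\C$ and any
cluster-tilting object $T$ in it, one obtains the
\emph{$2$-CY-tilted} algebras $A=\End_\C(T)$, which include the finite
dimensional Jacobian algebras \cite{Am09}. They are Gorenstein of
dimension at most one, and have infinite global dimension unless they
are hereditary \cite{KR07}.

Smith proved in \cite[Theorem 1]{Sm08} that, for $A$ cluster-tilted,
each tilting $A$-module comes from a cluster-tilting object of $\C$.
This was extended to $2$-CY-tilted algebras in \cite{FL09, HJ10}.
Adachi, Iyama and Reiten \cite{AIR14} then obtained a bijection between
the two-term silting complexes over $A$ and the cluster-tilting objects
of $\C$; see \cite{YZ19} for a version without the Calabi--Yau
condition. All these results concern complexes with two terms, which
are lifted by taking the cone of a morphism in $\add T$. Derived
equivalences, however, are given by tilting complexes of arbitrary
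length \cite{Ri89}.

Our aim is to solve the lifting problem with no restriction on the
length. Iterated cones require an enhancement, so we assume that $\C$
is algebraic, as are cluster categories \cite{Ke05} and their
generalizations in \cite{Am09}. Let $\La$ be the truncation in degrees
$\leq 0$ of the dg endomorphism algebra of $T$. There are triangle
functors
\[
\per A\xleftarrow{\ \rho\ }\per\La\xrightarrow{\ \pi\ }\C,
\qquad \rho\La=A,\quad \pi\La=T.
\]
A \emph{lift} of $S\in\per A$ is an object $P\in\per\La$ with
$\rho P\cong S$. We say that a silting complex $S$ \emph{lifts to} an
object $U$ of $\C$ if it has a silting lift $P$ with $\pi P\cong U$.
For two-term complexes this is the cone construction (Remark
\ref{rem smith}). The answer is governed by the integer
\[
g(S)=\sup\{\,i : \Hom_A(\nu S,S[i])\neq 0\,\},
\]
where $\nu$ is the derived Nakayama functor. If $S$ is a tilting
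complex, then $g(S)$ is the Gorenstein dimension of $\End_A(S)$.

\begin{mainthm}\label{thm1}
Let $\C$ be an algebraic $2$-Calabi--Yau category, $T$ be a
cluster-tilting object in $\C$ and $A=\End_\C(T)$. For a silting
complex $S$ over $A$, with $B=\End_A(S)$, these two conditions are
equivalent:
\begin{enumerate}
\item[(a)] $g(S)\leq 2$;
\item[(b)] $S$ has a silting lift $P$ such that $\End_\La(P)\to B$ is
surjective.
\end{enumerate}
When they hold, $P$ is the only lift of $S$ up to isomorphism, the
object $U=\pi P$ is cluster-tilting, and $B\cong\End_\C(U)/J$ for a
nilpotent ideal $J$. If moreover $S$ is tilting, then
$J/J^2\cong\Ext^2_B(DB,B)$.
\end{mainthm}

Condition (a) holds for all two-term silting complexes, hence for all
tilting modules. It also holds, whatever the length, for every tilting
complex whose endomorphism algebra is $2$-CY-tilted.

The complexes satisfying (a) are the \emph{$2$-silting} objects of
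Hanihara and Iyama \cite{HI25}. They show that over a smooth dg algebra
these are exactly the objects which become silting after induction to
the $3$-Calabi--Yau completion. This covers the lifting statement for a
hereditary algebra $A$ and its cluster category. In general $A$ is not
smooth, and we have no induction functor from $\per A$ to $\per\La$.
We construct lifts by obstruction theory instead, in the spirit of
\cite{Ri91, Ei21, Gn22}. The main point is that the successive
quotients of the derived powers of the ideal $\ker(\La\to A)$ are the
powers of $\nu^{-1}[2]$.

The next result treats all the remaining values of $g(S)$, when
endomorphisms are no longer required to lift. It involves a natural
transformation $\eta\colon\mathrm{id}\to\nu^{-1}[4]$, defined in Lemma
\ref{lem G}.

\begin{mainprop}\label{prop2}
Let $A$ be as in Theorem \ref{thm1}, over an algebraically closed
field. Let $S$ be a basic silting complex over $A$, and $L$ be the sum
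of the simple objects in the heart of the associated $t$-structure.
\begin{enumerate}
\item[(a)] If $g(S)\geq 4$, then $S$ has no silting lift.
\item[(b)] If $g(S)=3$, then $S$ has a silting lift if and only if
\[
\eta_L^*\colon\Hom_A(\nu^{-1}L[4],L[1])\to\Hom_A(L,L[1])
\]
is injective. The lift is then unique, and its image in $\C$ is
cluster-tilting.
\end{enumerate}
\end{mainprop}

Both outcomes in (b) occur over cluster-tilted algebras with four
simple modules (Examples \ref{ex A4} and \ref{ex D4}). In particular,
Smith's theorem does not extend to all tilting complexes.

A second theme of \cite{Sm08} is the search for tilting modules with a
cluster-tilted endomorphism algebra; one family is given in
\cite[Theorem 3]{Sm08}. Theorem \ref{thm1} answers this question for
the whole derived equivalence class.

\begin{mainthm}\label{thm3}
Let $\C$ and $A$ be as in Theorem \ref{thm1}, and $B$ be an algebra
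derived equivalent to $A$.
\begin{enumerate}
\item[(a)] $B$ is $2$-CY-tilted if and only if its Gorenstein dimension
is at most one. In this case $B\cong\End_\C(U)$ for a cluster-tilting
object $U$ of the same category $\C$.
\item[(b)] If this holds and $\C$ has only finitely many basic
cluster-tilting objects, then $B$ is reached from $A$ by a sequence of
two-term tilting complexes, all intermediate algebras being
endomorphism algebras of cluster-tilting objects of $\C$.
\item[(c)] Over an algebraically closed field, two derived equivalent
cluster-tilted algebras have mutation equivalent quivers.
\end{enumerate}
\end{mainthm}

For gentle cluster-tilted algebras, the criterion in (a) is due to
Bobi\'nski and Buan \cite[Theorem E]{BB12}. August \cite{Au20} proved a
result of the same kind for a class of symmetric algebras which
includes contraction algebras. Concerning (b), the good mutations of
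Ladkani \cite{La10} generate derived equivalence in Dynkin types
$\mathbb A$ and $\mathbb E$, but not in type $\mathbb D$; see
\cite{BHL14}, where the classification in type $\mathbb D_n$ is left as
a conjecture for $n\geq 15$. We do not prove that conjecture, but (b)
reduces it, for each $n$, to the inspection of finitely many complexes.

Section 1 fixes the setting and states the results that we quote.
Theorem \ref{thm1} is proved in Section 2 and Proposition \ref{prop2}
in Section 3. Section 4 contains the proof of Theorem \ref{thm3},
followed by a necessary and sufficient condition for derived
equivalence.

\section{Preliminaries}

\subsection{Basic notations}
We work over a field $k$ and write $D=\Hom_k(-,k)$. Modules are right
modules, and algebras which are not dg algebras are finite dimensional.
For a dg algebra $R$, we denote by $\D(R)$ its derived category, by
$\per R=\thick R$ the subcategory of perfect objects, and by
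$\D_\fd(R)$ that of objects with finite dimensional total cohomology.
We write $\Hom_R$ for morphisms in $\D(R)$, and $X\in\D^{\leq m}$ if
$H^iX=0$ for $i>m$; similarly for $\D^{\geq m}$. \emph{All tensor
products are derived.} The class $\mathcal X*\mathcal Y$ consists of
the middle terms of the triangles $X\to Z\to Y\to X[1]$ with
$X\in\mathcal X$ and $Y\in\mathcal Y$. Finally, $|X|$ is the number of
nonisomorphic indecomposable summands of $X$.

\subsection{Cluster-tilting objects}\label{ss ct}
Throughout, $\C$ is a Hom-finite, idempotent complete, algebraic
triangulated $k$-category with a bifunctorial isomorphism
$D\Hom_\C(X,Y)\cong\Hom_\C(Y,X[2])$. We fix a \emph{cluster-tilting}
object $T$, meaning that $\add T=\{X:\Hom_\C(T,X[1])=0\}$, and set
$A=\End_\C(T)$.

By \cite{KR07}, we have $\C=\add T*\add T[1]$, and $A$ is Gorenstein of
dimension at most one. Hence $\nu=-\otimes_ADA$ is an autoequivalence
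of $\D(A)$ which preserves $\D_\fd(A)$ and $\per A$, and is a Serre
functor on the latter. By \cite[(4.1)]{AIR14}, an object $U$ with
$\Hom_\C(U,U[1])=0$ and $|U|=|T|$ is cluster-tilting, and the basic
cluster-tilting objects of $\C$ are in bijection with the basic support
$\tau$-tilting $A$-modules.

\subsection{The dg algebra $\La$}
By \cite[(4.3)]{Ke94}, we may identify $\C$ with $\per E$, and $T$ with
$E$, for a dg algebra $E$. Then $H^iE=\Hom_\C(T,T[i])$, so that as
$A$-bimodules
\[
H^0E=A,\qquad H^1E=0,\qquad H^2E\cong DA.
\]
Let $\La=\tau_{\leq0}E$. This dg subalgebra plays the role of the
Ginzburg algebra in \cite{Am09}; see \cite{To26} for its general study.
Let $I$ be the kernel of $\La\to A$. We put
\[
\pi=-\otimes_\La E,\qquad \rho=-\otimes_\La A,\qquad F=-\otimes_\La I,
\]
and denote by $\iota\colon\D(A)\to\D(\La)$ the restriction functor,
which is right adjoint to $\rho$. There is a functorial triangle
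\begin{equation}\label{eq F}
FX\xrightarrow{\ u_X\ }X\longrightarrow\iota\rho X\longrightarrow FX[1].
\end{equation}
Its second map is the unit. Thus the induced map
$\Hom_\La(Y,X)\to\Hom_\La(Y,\iota\rho X)=\Hom_A(\rho Y,\rho X)$ is the
one given by $\rho$.

If $X\in\D^{\leq m}$, then $FX\in\D^{\leq m-1}$, so
$\rho X\in\D^{\leq m}$ and $H^m\rho X\cong H^mX$. In particular, $\rho$
reflects zero objects and isomorphisms in $\per\La$.

\subsection{Silting objects}
Let $R$ be $A$ or $\La$, so that $\per R$ is Hom-finite and
Krull--Schmidt. An object $X\in\per R$ is \emph{silting} if
$\thick X=\per R$ and $\Hom_R(X,X[i])=0$ for $i>0$. It is
\emph{tilting} if this space also vanishes for $i<0$. For $X$ silting,
we denote by $\U_X\subseteq\per R$ and $\D_X\subseteq\D_\fd(R)$ the
subcategories defined by the condition $\Hom_R(X,-[i])=0$ for all
$i>0$. We use the following facts.

\begin{enumerate}
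\item[(S1)] $\U_X=\bigcup_{l\geq0}\add X*\add X[1]*\cdots*\add X[l]$
and $|X|=|A|$. Setting $X\geq Y$ if $Y\in\U_X$ defines a partial order
on basic silting objects. If $X=X'\oplus X''$, replacing $X'$ by the
cone of a left $\add X''$-approximation gives a silting object, called
a left mutation of $X$ \cite[Section 2]{AI12}.
\item[(S2)] $\D_X$ is the aisle of a bounded $t$-structure on
$\D_\fd(R)$, whose heart is equivalent to $\md\End_R(X)$ by
$\Hom_R(X,-)$. For $R=A$, we have $X\geq Y$ if and only if
$\D_X\supseteq\D_Y$ \cite{KY14, AMY19}.
\item[(S3)] Let $k$ be algebraically closed. A \emph{simple-minded
collection} is a family $L_1,\dots,L_n$ of nonzero objects whose sum
$L$ satisfies $\thick L=\D_\fd(R)$, $\End_R(L)=k^n$ and
$\Hom_R(L,L[m])=0$ for $m<0$. Taking the simple objects of the heart is
a bijection from basic silting objects $X=\bigoplus X_i$ to
simple-minded collections \cite{KY14}, \cite[Theorem 2]{Fu23}. After
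reordering, $\Hom_R(X_i,L_j[m])$ is $k$ for $i=j$, $m=0$, and is zero
otherwise. An object $Y\in\per R$ with $\Hom_R(Y,L[m])=0$ for all
$m\neq0$ lies in $\add X$ \cite[(4.8), (4.17)]{AMY19}, and so it is
determined by the numbers $\dim\Hom_R(Y,L_j)$.
\end{enumerate}

For a silting complex $S$ over $A$, the definition of $g$ gives
\[
g(S)\leq d\iff \nu S\geq S[d]\iff \nu^{-1}S[d]\in\U_S.
\]
If $S$ is tilting and $B=\End_A(S)$, the associated derived equivalence
takes $S$ to $B$ and $\nu S$ to $DB$. Hence $B$ is Gorenstein,
$\Hom_A(\nu S,S[i])\cong\Ext^i_B(DB,B)$, and $g(S)$ is the Gorenstein
dimension of $B$.

\section{Proof of Theorem \ref{thm1}}

\subsection{The ideal $I$}
We first relate $I$ to the Nakayama functor of $A$. Let $N$ be the dg
$\La$-bimodule $E/\La$. Then $N\in\D^{\geq2}$ and $H^2N\cong DA$.

\begin{lemma}\label{lem I}
\begin{enumerate}
\item[(a)] $I\in\add\La[1]*\add\La[2]$ in $\D(\La)$, and the
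multiplication $I\otimes_\La E\to E$ is a quasi-isomorphism.
\item[(b)] The cohomology of $I\otimes_\La DA$ is concentrated in
degree $-2$, where it is isomorphic to $A$ as a bimodule.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Take a triangle $T_1\to T_0\to E[-1]\to T_1[1]$ in $\C$ with
$T_j\in\add E$. Since $\pi\colon\add\La\to\add E$ is an equivalence, it
is the image of a triangle $Q_1\to Q_0\to Q\to Q_1[1]$ with
$Q_j\in\add\La$. As $H^1E=0$, the units $Q_j\to T_j$ are bijective on
$H^i$ for $i\leq1$. By the five lemma, the unit
$Q\to\pi Q\cong E[-1]$ is bijective on $H^i$ for $i\leq0$. Since
$Q\in\D^{\leq0}$, this unit is isomorphic to the truncation map
$I[-1]\to E[-1]$. Thus $I\cong Q[1]$, and the map $\pi I\to E$ adjoint
to the inclusion is invertible.

(b). Tensoring $\La\to E\to N$ with $I$ and using (a), we get
$I\otimes_\La N\cong E/I$ as bimodules. Put
$V=I\otimes_\La DA[-2]$ and $V'=I\otimes_\La\tau_{\geq3}N$. We obtain a
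triangle of bimodules $V\to E/I\to V'\to V[1]$. By (a), the cohomology
of $V$ lies in degrees $0$ and $1$, and $V'\in\D^{\geq1}$. Hence
$H^0V\cong H^0(E/I)=A$, and $H^1V$ embeds in $H^1(E/I)=0$.
\end{proof}

By (a), the functor $F$ preserves $\per\La$. From now on we write
$G=\nu^{-1}[2]$.

\begin{lemma}\label{lem G}
We have $\rho F\cong G\rho$ and $G\D^{\leq m}\subseteq\D^{\leq m-1}$.
For $M\in\D(A)$, the counit $\varepsilon_M$ fits in a functorial
triangle
\begin{equation}\label{eq G}
GM[1]\longrightarrow\rho\iota M\xrightarrow{\ \varepsilon_M\ }M
\xrightarrow{\ \eta_M\ }GM[2].
\end{equation}
\end{lemma}

\begin{proof}
Complete the multiplication to a triangle of complexes of $A$-bimodules
\[
\Theta[1]\longrightarrow A\otimes_\La A\longrightarrow A
\xrightarrow{\ \eta\ }\Theta[2].
\]
In the derived category of $\La$-$A$-bimodules, the multiplication has
the section $\La\otimes_\La A\to A\otimes_\La A$, whose cone is
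$I\otimes_\La A[1]$. So $\Theta\cong I\otimes_\La A$ in that category.
It follows that $\Theta\in\D^{\leq-1}$ and
$\rho FX\cong\rho X\otimes_A\Theta$, naturally in $X$. It also follows,
by Lemma \ref{lem I}(b), that the only cohomology of
$\Theta\otimes_ADA$ is the bimodule $A$ in degree $-2$. Therefore
$\Theta\otimes_ADA\cong A[2]$ in the derived category of
$A$-bimodules, that is, $-\otimes_A\Theta\cong G$. Applying
$M\otimes_A-$ to the above triangle gives \eqref{eq G}.
\end{proof}

\subsection{Morphisms between lifts}
We now compare morphisms in $\per\La$ with those in $\per A$ and in
$\C$.

\begin{lemma}\label{lem van}
Let $X,Y\in\per\La$ and $i\in\mathbb Z$. If
$\Hom_A(\rho X,G^n\rho Y[i])=0$ for all $n\geq0$, then
$\Hom_\La(X,Y[i])=0$.
\end{lemma}

\begin{proof}
By \eqref{eq F} and Lemma \ref{lem G}, the cone of $F^{n+1}Y\to F^nY$
is $\iota G^n\rho Y$. So all the maps
$\Hom_\La(X,F^{n+1}Y[i])\to\Hom_\La(X,F^nY[i])$ are surjective. These
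spaces vanish for large $n$, because $X$ is perfect and $F$ lowers the
top degree of cohomology.
\end{proof}

\begin{lemma}\label{lem dual}
For each $X\in\per\La$ there is a lift $X'$ of $\rho X$ with exact
sequences
\begin{multline*}
D\Hom_\La(Y,X'[3-i])\to\Hom_\La(X,Y[i])\\
\xrightarrow{\ \pi\ }\Hom_\C(\pi X,\pi Y[i])\to D\Hom_\La(Y,X'[2-i])
\end{multline*}
for all $Y\in\per\La$ and $i\in\mathbb Z$.
\end{lemma}

\begin{proof}
For $Z\in\per E$ we have natural isomorphisms
$\Hom_E(Z,E[2])\cong DH^0Z\cong\Hom_E(Z,DE)$. By Yoneda's lemma they
are induced by a morphism $E[2]\to DE$ in $\D(E)$, which is then
invertible. Hence the bimodule $W=(DN)[-2]$ is isomorphic, as a right
$\La$-module, to $\tau_{\leq0}((DE)[-2])\cong\La$. So
$W\otimes_\La A$ has cohomology in degree zero only, equal to the
bimodule $H^0W=DH^2N\cong A$. Consequently $X'=X\otimes_\La W$ is
perfect and $\rho X'\cong\rho X$.

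Since $X$ is perfect,
$\RHom_\La(X,Y\otimes_\La N)\cong
Y\otimes_\La N\otimes_\La\RHom_\La(X,\La)$,
and the $k$-dual of this complex is
$\RHom_\La(Y,X\otimes_\La DN)=\RHom_\La(Y,X'[2])$. It remains to apply
$\Hom_\La(X,-)$ to the triangle
$Y\to Y\otimes_\La E\to Y\otimes_\La N\to Y[1]$.
\end{proof}

\begin{corollary}\label{cor ct}
Let $P\in\per\La$ be silting, and assume that every lift of $\rho P$ is
isomorphic to $P$. Then $\pi P$ is cluster-tilting, and
$\Hom_\La(P,P[i])\to\Hom_\C(\pi P,\pi P[i])$ is bijective for $i\leq1$.
\end{corollary}

\begin{proof}
The bijectivity is Lemma \ref{lem dual} with $X=Y=P\cong X'$. It gives
$\Hom_\C(\pi P,\pi P[1])=0$ and $|\pi P|=|P|=|T|$, and we conclude by
Section \ref{ss ct}.
\end{proof}

\begin{remark}\label{rem smith}
Let $M,M'$ be complexes of projective $A$-modules in degrees $-1,0$.
Taking cones of the corresponding maps in $\add\La$ gives lifts $X,Y$,
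and $\pi X,\pi Y$ are the cones of the corresponding maps in $\add T$.
For $n,i\geq1$ we have $G^nM'[i]\in\D^{\leq-2}$, so
$\Hom_A(M,G^nM'[i])=0$. Thus two-term silting complexes satisfy
$g\leq2$. Moreover, by Lemmas \ref{lem van} and \ref{lem dual}, if
$\Hom_A(M,M'[1])$ and $\Hom_A(M',M[1])$ vanish, then so does
$\Hom_\C(\pi X,\pi Y[1])$. For modules of projective dimension at most
one, this is \cite[Theorem 1]{Sm08}.
\end{remark}

\subsection{Existence of lifts}
The obstructions to lifting a complex lie in the following spaces.

\begin{lemma}\label{lem ex}
Let $S\in\per A$. If $\Hom_A(S,G^nS[2])=0$ for all $n\geq1$, then $S$
has a lift.
\end{lemma}

\begin{proof}
We first construct objects $X_n\in\D_\fd(\La)$, for $n\geq1$, with
\[
\rho X_n\cong S\oplus G^nS[1].
\]
As $\eta_S=0$ by hypothesis, we can take $X_1=\iota S$. Given $X_n$,
put $M=G^nS[1]$. Let $p\colon\rho X_n\to M$ be the projection,
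$p'\colon X_n\to\iota M$ its adjoint, and $X_{n+1}$ the cocone of $p'$.
The octahedral axiom for $p=\varepsilon_M\circ\rho(p')$, together with
\eqref{eq G}, gives a triangle
\[
\rho X_{n+1}\longrightarrow S\longrightarrow G^{n+1}S[2]
\longrightarrow\rho X_{n+1}[1].
\]
Its middle map is zero by hypothesis, so $X_{n+1}$ is as required.

After a shift, $S$ is a complex of projective modules in degrees
$-m,\dots,0$. Let $X=X_{m+1}$. Then $\rho X\cong S\oplus Z$ with
$Z\in\D^{\leq-m-1}$, and hence $X\in\D^{\leq0}$. All cohomology groups
of $X$ and $\La$ are finite dimensional. Killing successively the
cohomology in degrees $0,\dots,-m$, we find
$Q\in\add\La*\cdots*\add\La[m]$ and a map $Q\to X$ with cone in
$\D^{\leq-m-1}$. The composite $\rho Q\to\rho X\to S$ also has its cone
in $\D^{\leq-m-1}$. There is no nonzero map from $S$ to such an object,
so $\rho Q\cong S\oplus K$ with $K\in\D^{\leq-m}$.

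Being a summand of $\rho Q$, the object $K$ is a minimal complex of
projective modules in degrees $\geq-m$. It is therefore concentrated in
degree $-m$, say $K\cong\rho Q'[m]$ with $Q'\in\add\La$. Since
$FQ'[m+1]\in\D^{\leq-m-2}$, we have $\Hom_\La(Q,FQ'[m+1])=0$. By
\eqref{eq F}, the projection $\rho Q\to K$ comes from a map
$Q\to Q'[m]$. The cocone of this map is a lift of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume (a), that is, $GS\in\U_S$. Then $G\U_S\subseteq\U_S$ by (S1), so
$S$ has a lift $P$ by Lemma \ref{lem ex}. Let $Y\in\per\La$ with
$\rho Y\in\U_S$. By Lemma \ref{lem van}, the spaces $\Hom_\La(P,Y[i])$
and $\Hom_\La(P,FY[i])$ vanish for $i>0$. With \eqref{eq F}, this gives
\begin{equation}\label{eq onto}
\Hom_\La(P,Y[i])=0\ \text{ for } i>0,\qquad
\Hom_\La(P,Y)\twoheadrightarrow\Hom_A(S,\rho Y).
\end{equation}

If $Y$ is another lift of $S$, an isomorphism $S\to\rho Y$ thus comes
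from a map $P\to Y$, which is invertible because $\rho$ reflects
isomorphisms. Taking $Y=P$, we see that $P$ has no positive
self-extensions and that $\End_\La(P)\to B$ is surjective. Let $J$ be
the kernel. For $f\in J$, the map $1-f$ is invertible, since its image
under $\rho$ is. So $J$ lies in the radical and is nilpotent. In
particular idempotents lift, and every object of $\add S$ has a lift in
$\add P$.

To prove that $P$ is silting, let $Y\in\per\La$. After a shift,
$\rho Y\in\add S*\cdots*\add S[l]$. We show that $Y\in\thick P$ by
induction on $l\geq-1$; the case $l=-1$ means $\rho Y=0$, so $Y=0$.
Choose $S_0\to\rho Y$ with $S_0\in\add S$ and cone in
$\add S[1]*\cdots*\add S[l]$. By \eqref{eq onto}, it comes from a map
$P_0\to Y$ with $P_0\in\add P$. The induction hypothesis applies to the
cocone of this map, so $Y\in\thick P$. This proves (b). By Corollary
\ref{cor ct}, the object $U=\pi P$ is cluster-tilting and
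$\End_\C(U)\cong\End_\La(P)$.

Conversely, let $P$ be any silting lift of $S$. From \eqref{eq F} we
get exact sequences
\begin{equation}\label{eq conv}
\Hom_\La(P,P[i-1])\to\Hom_A(S,S[i-1])\to\Hom_\La(P,FP[i])\to0
\qquad(i\geq1).
\end{equation}
If (b) holds, they show that $FP\in\U_P$. Since
$\rho\,\U_P\subseteq\U_S$ by (S1), we obtain $GS\cong\rho FP\in\U_S$,
which is (a).

Finally, assume that (a) holds and that $S$ is tilting. As
$\Hom_A(S,S[-1])=0$, the map $a\mapsto u_Pa$ identifies
$\Hom_\La(P,FP)$ with $J$. By \eqref{eq F} and \eqref{eq onto} for
$FP$, there is an exact sequence
\[
\Hom_\La(P,F^2P)\longrightarrow J\longrightarrow\Hom_A(S,GS)
\longrightarrow0,
\]
whose first map is $c\mapsto u_Pu_{FP}c$. Since
$\Hom_A(S,GS)\cong\Ext^2_B(DB,B)$, it suffices to show that the image
of this map is $J^2$. For $P_0\in\add P$, $a\colon P_0\to FP$ and
$b\colon P\to FP_0$, the naturality of $u$ gives
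\[
(u_Pa)(u_{P_0}b)=u_Pu_{FP}F(a)b.
\]
With $P_0=P$, this shows that the image contains $J^2$. Next, as
$FP\in\U_P$, we can choose $a$ with cone in $\U_P[1]$. The cone of
$F(a)$ is also in $\U_P[1]$, so every $c\colon P\to F^2P$ has the form
$F(a)b$. The same identity then gives the reverse inclusion.
\end{proof}

For tilting modules, we can now identify the kernel of the quotient map
obtained in \cite[Section 2]{Sm08}. When $A$ is hereditary, it is the
bimodule appearing in \cite{ABS08}.

\begin{corollary}
Let $S$ be a tilting $A$-module, $B=\End_A(S)$, and $U$ be the
cluster-tilting object to which $S$ lifts. There is a square-zero
extension
\[
0\to\Ext^2_B(DB,B)\to\End_\C(U)\to B\to0.
\]
\end{corollary}

\begin{proof}
Here $P\in\add\La*\add\La[1]$ and $F^2P\in\D^{\leq-2}$. So
$\Hom_\La(P,F^2P)=0$, and $J^2=0$ by the above proof.
\end{proof}

\section{The range of the lifting property}

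We now examine the complexes with $g(S)\geq3$. In this section, $k$ is
algebraically closed.

\begin{proof}[Proof of Proposition \ref{prop2}]
(a). If $P$ is a silting lift of $S$, then \eqref{eq conv} gives
$\Hom_\La(P,FP[i])=0$ for $i\geq2$. So $FP[1]\in\U_P$, hence
$GS[1]\in\U_S$, that is, $g(S)\leq3$.

(b). Write $S=\bigoplus_{i=1}^nS_i$ and $L=\bigoplus_{i=1}^nL_i$ as in
(S3). Since $\nu S\geq S[3]$, we have $L[3]\in\D_{\nu S}$ by (S2), that
is, $GL[1]\in\D_S$. Therefore $\Hom_A(GL[2],L[m])=0$ for $m\leq0$.
Apply $\Hom_A(-,L[m])$ to the triangle \eqref{eq G} for $L$. We find
that $\Hom_\La(\iota L,\iota L[m])=0$ for $m<0$, and that there is an
exact sequence
\[
0\to\End_A(L)\to\End_\La(\iota L)\to\Hom_A(GL[2],L[1])
\xrightarrow{\ \eta_L^*\ }\Hom_A(L,L[1]).
\]
Moreover, $\thick\iota L$ contains $\md A$, so it equals $\D_\fd(\La)$.
Hence $\eta_L^*$ is injective if and only if the $\iota L_j$ form a
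simple-minded collection.

Suppose that $P$ is a silting lift of $S$. As $|P|=n$ and $\rho$ kills
no nonzero summand of $P$, we have $P=\bigoplus_{i=1}^nP_i$ with
$\rho P_i\cong S_i$. The adjunction
\begin{equation}\label{eq adj}
\Hom_\La(Y,\iota L_j[m])\cong\Hom_A(\rho Y,L_j[m]),
\end{equation}
for $Y=P_i$, shows that the $\iota L_j$ are the $n$ simple objects in
the heart of $P$. So $\eta_L^*$ is injective.

Conversely, suppose that the $\iota L_j$ form a simple-minded
collection, and let $P$ be the corresponding basic silting object. By
\eqref{eq adj} and (S3) for $A$, we have $\rho P\cong S$. By
\eqref{eq adj} and (S3) for $\La$, every lift of $S$ is isomorphic to
$P$. Corollary \ref{cor ct} completes the proof.
\end{proof}

\begin{example}\label{ex A4}
Let $A$ be the path algebra of an acyclic quiver. The bimodule $A$ has
projective dimension at most one and $\Theta[2]\in\D^{\leq-3}$, so
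$\eta=0$. Let $g(S)=3$. Then $\Hom_A(GL[1],L)\neq0$. Indeed, otherwise
$GL\in\D_S$, whence $G\D_S\subseteq\D_S$ and $g(S)\leq2$. So $S$ has no
silting lift. For instance, if $A$ is of linearly oriented type
$\mathbb A_4$, then $A/\mathrm{rad}^2A$ is derived equivalent to $A$
and has global dimension three. The corresponding tilting complex has
no silting lift.
\end{example}

\begin{example}\label{ex D4}
Let $A$ be the cluster-tilted algebra of type $\mathbb D_4$ whose
quiver is an oriented $4$-cycle. Its arrows give maps between the
indecomposable projective modules $P_1\to P_2\to P_3\to P_4\to P_1$,
any three consecutive ones composing to zero, and
$\nu P_i\cong P_{i+2}$. Let $\overline P=P_2\oplus P_3\oplus P_4$.
Successive left mutations of $A$ which keep $\overline P$ give silting
complexes $X_j\oplus\overline P$, with
\begin{gather*}
X_1=(P_1\to P_2),\qquad X_2=(P_1\to P_2\to P_4),\\
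X_3=(P_1\to P_2\to P_4\to P_2),
\end{gather*}
the last terms being in degree zero. The minimal complex $\nu X_3$
begins with $P_3$ in degree $-3$, so $g(X_3\oplus\overline P)=3$. We
claim that $X_3\oplus\overline P$ has a silting lift.

For degree reasons, $g(X_2\oplus\overline P)\leq2$. By Theorem
\ref{thm1} and Corollary \ref{cor ct}, this complex has a silting lift
$Y\oplus Q$, with $Q\in\add\La$ lifting $\overline P$, such that $\pi$
is fully faithful and $\rho$ is full on $\add(Y\oplus Q)$. Now $\pi Y$
is one of the two complements $T_1,T_1^*$ of
$\pi Q=T_2\oplus T_3\oplus T_4$. Their exchange triangles have middle
terms $T_2$ and $T_4$. So $Y$ has a left $\add Q$-approximation $f$
with indecomposable target. Then $\rho f$ is a left
$\add\overline P$-approximation of $X_2$ with indecomposable target,
and must be the map $X_2\to P_2$. The silting object
$\mathrm{cone}(f)\oplus Q$ is therefore a lift of
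$X_3\oplus\overline P$.
\end{example}

The complex in Example \ref{ex D4} is not tilting. We do not know
whether a tilting complex with $g(S)=3$ can satisfy the criterion of
Proposition \ref{prop2}(b).

\section{Special tilting complexes}

Call a tilting complex $S$ over $A$ \emph{special} if $g(S)\leq1$. By
Serre duality, a silting complex $S$ is tilting if and only if
$S\geq\nu S$. So it is special if and only if
\begin{equation}\label{eq sp}
S\geq\nu S\geq S[1].
\end{equation}

\subsection{Endomorphism algebras}

\begin{lemma}\label{lem sp}
A special tilting complex $S$ lifts to a cluster-tilting object $U$,
and the map $\End_\C(U)\to\End_A(S)$ is an isomorphism.
\end{lemma}

\begin{proof}
Theorem \ref{thm1} applies, and $J/J^2\cong\Ext^2_B(DB,B)=0$. As $J$ is
nilpotent, it is zero.
\end{proof}

The proof of the next statement borrows its idea from the convexity of
super summit sets in braid groups \cite{EM94}.

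\begin{proposition}\label{prop chain}
Assume that $\C$ has finitely many basic cluster-tilting objects and
that $T$ is basic. Let $S$ be a basic special tilting complex with
$A\geq S\geq A[m]$. Then there are special tilting complexes
$A=S_0,S_1,\dots,S_m=S$ with $S_j\geq S_{j+1}\geq S_j[1]$ for all $j$.
\end{proposition}

\begin{proof}
Let $X\geq S$ be a basic special tilting complex. We claim that $S$ and
$X[1]$ have a least upper bound $Z=S\vee X[1]$ among the basic silting
complexes, and that $Z$ is special.

By Lemma \ref{lem sp} and Section \ref{ss ct}, the algebra
$B=\End_A(X)$ has finitely many basic support $\tau$-tilting modules.
Hence every torsion class in $\md B$ is functorially finite
\cite[(3.8)]{DIJ19}. Identify $\D(A)$ with $\D(B)$ so that $X=B$, and
let $\mathcal T$ be the smallest torsion class of $\md B$ containing
$H^0S$. By \cite[(2.7), (3.2)]{AIR14}, it corresponds to a two-term
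silting complex $Z$ over $B$, whose aisle is
\[
\D_Z=\{M\in\D_X : H^0M\in\mathcal T\}.
\]
Then $Z\geq S$ and $Z\geq X[1]$. Let $Y$ be another upper bound. Its
aisle $\D_Y$ contains $\D_X[1]$ and $S$, hence $H^0S$. The class
$\D_Y\cap\md B$ is closed under extensions. It is closed under
quotients too, because $(\md B)[1]\subseteq\D_Y$. So it contains
$\mathcal T$. Thus $\D_Z\subseteq\D_Y$, and $Z=S\vee X[1]$.

The functors $\nu$ and $[1]$ induce automorphisms of the poset of basic
silting complexes, so they preserve least upper bounds. Since $S$ and
$X[1]$ satisfy \eqref{eq sp}, so does $Z$. This proves the claim.

Now put $S_0=A$ and $S_{j+1}=S\vee S_j[1]$. As $S\geq S[1]$, induction
gives $S_j=S\vee A[j]$, and so $S_m=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \cite{Ri89}, we have $B\cong\End_A(S)$ for a tilting complex $S$.

(a). If $B$ has Gorenstein dimension at most one, then $S$ is special
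and Lemma \ref{lem sp} applies. The converse is \cite{KR07}.

(b). We may assume that $T$ and $S$ are basic and, after a shift, that
$A\geq S\geq A[m]$. In Proposition \ref{prop chain}, each $S_{j+1}$
corresponds to a two-term tilting complex over $\End_A(S_j)$. These
algebras have the required form by Lemma \ref{lem sp}.

(c). Let $A$ and $B$ be cluster-tilted, and let $\C$ be the cluster
category from which $A$ arises. By (a), $B\cong\End_\C(U)$ with $U$
cluster-tilting. Any two basic cluster-tilting objects of $\C$ are
linked by a sequence of exchanges of one summand
\cite[(3.5)]{BMRRT06}, and each exchange changes the quiver of the
endomorphism algebra by a Fomin--Zelevinsky mutation \cite{BMR08}.
\end{proof}

\subsection{A criterion for derived equivalence}
The converse of Theorem \ref{thm3}(c) fails already in type
$\mathbb A_3$, where the oriented $3$-cycle gives an algebra of
infinite global dimension. The missing datum is the functor $F$. For a
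cluster-tilting object $U$ of $\C=\per E$, let $\La_U$ and $F_U$ be
defined like $\La$ and $F$, starting from the dg endomorphism algebra
of $U$.

\begin{proposition}
For an algebra $B$, these two conditions are equivalent:
\begin{enumerate}
\item[(a)] $B$ is $2$-CY-tilted and derived equivalent to $A$;
\item[(b)] $B\cong\End_\C(U)$ for a cluster-tilting object $U$ which
admits a triangle equivalence $\Phi\colon\per\La_U\to\per\La$ with
$\Phi F_U\cong F\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a). Then $B=\End_A(S)$ with $S$ special. Let $P$ be a cofibrant
lift of $S$, let $U=\pi P$, and let $\Gamma$ be the truncation in
degrees $\leq0$ of the dg endomorphism algebra of $P$. By Corollary
\ref{cor ct}, the map $\Gamma\to\La_U$ is a quasi-isomorphism, so we
may replace $\La_U$ by $\Gamma$. As $P$ is silting,
$\Phi=-\otimes_\Gamma P$ is an equivalence, and $\Phi^{-1}F\Phi$ is the
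tensor product with $I'=\RHom_\La(P,FP)$. From \eqref{eq F} we get a
triangle of $\Gamma$-bimodules
\[
I'\longrightarrow\Gamma\longrightarrow\RHom_A(S,S)\longrightarrow I'[1].
\]
The third term has cohomology in degree zero only, and the second map
is bijective on $H^0$ by Lemma \ref{lem sp}. Thus
$I'\cong\tau_{<0}\Gamma$, which gives (b).

Assume (b). The object $P=\Phi\La_U$ is silting with endomorphism
algebra $B$, and $FP\in\add P[1]*\add P[2]$ by Lemma \ref{lem I}(a) for
$U$. So $\Hom_\La(P,FP[i])=0$ for $i\geq0$. Put $S=\rho P$. By
\eqref{eq F}, we have $\Hom_A(S,S[i])\cong\Hom_\La(P,P[i])$ for
$i\geq0$. Since $S$ generates $\per A$, it is silting with endomorphism
algebra $B$. Moreover,
$\nu^{-1}S\cong\rho FP[-2]\in\add S[-1]*\add S$. For $i>0$, Serre
duality now gives
$D\Hom_A(S,S[-i])\cong\Hom_A(\nu^{-1}S,S[i])=0$. Hence $S$ is tilting,
and (a) follows.
\end{proof}

\end{document}
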